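\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tp}{\mathrm{T}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Extreme eigenvalues of Laplacian random matrices]{A short proof of universality for the extreme eigenvalues of Laplacian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a Wigner matrix with sub-Gaussian entries, and let $D$ be the diagonal matrix of its row sums. Campbell, Luh, and O'Rourke recently proved that the largest eigenvalues of $D-A$ have Poisson statistics, by means of a local law at the edge of the spectrum. We give a short proof that uses no resolvents. Up to a negligible error, $D-A$ lies between two matrices that split into explicit blocks of size at most two, and the eigenvalues can be read off from these blocks. After a truncation, the same proof works when the entries have only a finite fourth moment, as those authors conjectured.
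\end{abstract}

\maketitle

\section{Introduction}

Two kinds of behavior are familiar at the edge of the spectrum of a symmetric random matrix with independent entries. Light tails lead to the Tracy--Widom law \cite{Sos99,LY}. Heavy tails lead to Poisson statistics, because each extreme eigenvalue is then produced by one large entry \cite{Sos04,ABP}. Laplacian random matrices are of the second kind even when their tails are light, with the row sums in the role of the large entries.

\begin{definition}
The \emph{Laplacian} of a real symmetric $n\times n$ matrix $A=(a_{ij})$ is $L_A=D_A-A$, where $D_A$ is diagonal with $i$-th entry $\sum_{j=1}^n a_{ij}$.
\end{definition}

\begin{definition}
A real symmetric $n\times n$ random matrix $A=(a_{ij})$ is a \emph{Wigner matrix} with \emph{atom variable} $\xi$ if $\E\xi=0$, $\E\xi^2=1$, and the entries $a_{ij}$, $i<j$, are independent copies of $\xi/\sqrt n$. The diagonal entries are unrestricted. We say that $\xi$ is \emph{sub-Gaussian} if $\|\xi\|_{\psi_2}:=\inf\{K>0:\E\exp(\xi^2/K^2)\le2\}$ is finite.
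\end{definition}

For a Wigner matrix $A$, the empirical spectral distribution of $L_A$ converges to the free convolution of the semicircle and Gaussian laws \cite{BDJ}, and the bulk statistics were found by Huang and Landon \cite{HL}. At the edge, Ding and Jiang \cite{DJ} showed that the largest eigenvalue is asymptotic to $\sqrt{2\log n}$, and Bandeira \cite{Ban} showed for a broad class of random Laplacians that it agrees to leading order with the largest diagonal entry. The fluctuations were determined by Campbell, Luh, and O'Rourke, first for Gaussian entries \cite{CLO1} and then for sub-Gaussian entries \cite{CLO2}. Both papers rest on a fine analysis of the resolvent at distance $n^{-1/4}$ from the real axis.

The purpose of this note is to prove the results of \cite{CLO2} without that analysis. We use only Weyl's inequalities, two textbook bounds on the singular values of random matrices, and Cram\'er's theorem on moderate deviations.

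\subsection{Main results}
Set
\[
a_n=\sqrt{2\log n},\qquad b_n'=a_n-\frac{\log\log n+\log(4\pi)}{2a_n},\qquad b_n=b_n'+\frac1{a_n}.
\]
Let $\zeta_1>\zeta_2>\cdots$ be the points of a Poisson process on $\R$ with intensity $e^{-x}\,\dd x$. The next three statements are Theorems 1.4--1.6 of \cite{CLO2}. In each of them, $A_n$ is an $n\times n$ Wigner matrix whose atom variable $\xi$ is sub-Gaussian and does not depend on $n$, and $\lambda_1(L_{A_n})\ge\dots\ge\lambda_n(L_{A_n})$ are the eigenvalues of its Laplacian.

\begin{theorem}[Largest eigenvalue]\label{thm:gumbel}
For every $x\in\R$,
\[
\lim_{n\to\infty}\P\big(a_n(\lambda_1(L_{A_n})-b_n)\le x\big)=\exp(-e^{-x}).
\]
\end{theorem}

\begin{theorem}[Poisson point process limit]\label{thm:poisson}
The point process $\sum_{j=1}^n\delta_{a_n(\lambda_j(L_{A_n})-b_n)}$ converges in distribution to $\sum_{j\ge1}\delta_{\zeta_j}$ with respect to the vague topology.
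\end{theorem}

\begin{theorem}[$k$ largest eigenvalues]\label{thm:main}
Fix $k\ge1$, and let $Z_{(1)}\ge\dots\ge Z_{(n)}$ be the order statistics of $n$ independent standard Gaussian variables. For all $x_1,\dots,x_k\in\R$,
\begin{align*}
&\lim_{n\to\infty}\P\big(a_n(\lambda_j(L_{A_n})-b_n)\le x_j\text{ for all }j\le k\big)\\
&\qquad=\lim_{n\to\infty}\P\big(a_n(Z_{(j)}-b_n')\le x_j\text{ for all }j\le k\big)
=\P(\zeta_j\le x_j\text{ for all }j\le k).
\end{align*}
\end{theorem}

Theorem \ref{thm:gumbel} is the case $k=1$ of Theorem \ref{thm:main}. Theorem \ref{thm:poisson} also follows from Theorem \ref{thm:main}. Indeed, write $\chi_j=a_n(\lambda_j(L_{A_n})-b_n)$, and let $f$ be continuous with compact support in $(x,\infty)$. Then $\sum_jf(\chi_j)=\sum_{j\le k}f(\chi_j)$ unless $\chi_{k+1}>x$. This event has limiting probability $\P(\zeta_{k+1}>x)$, which tends to zero as $k\to\infty$. Hence $\sum_jf(\chi_j)$ converges in distribution to $\sum_jf(\zeta_j)$, as required.

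Replacing $A_n$ by $-A_n$ gives the corresponding results for the smallest eigenvalues. The Gumbel law for the algebraic connectivity of $G(n,p)$ is deduced from Theorem \ref{thm:gumbel} in \cite[Theorem 1.7]{CLO2}.

It is conjectured in \cite{CLO2} that a fourth moment is enough for these results. Our proof gives this with little extra work.

\begin{theorem}[Finite fourth moment]\label{thm:four}
Theorems \ref{thm:gumbel}--\ref{thm:main} hold for every atom variable with $\E\xi^4<\infty$.
\end{theorem}

\subsection{Overview}
We keep the two-step plan of \cite{CLO2}.
\begin{enumerate}
\item[Step 1:] The largest row sums of $A$ behave like Gaussian order statistics. Our argument here is a condensed form of the one in \cite[Section 4]{CLO2}, and is close to the classical treatment of the extreme degrees of a random graph \cite[Chapter 3]{Bol}.
\item[Step 2:] A large row sum $d$ produces an eigenvalue near $d+1/d$. This is the step that we do differently. Let $S$ be the set of rows whose sum exceeds $\log\log n$ in absolute value. Since $S$ is small, the $S\times S$ block of $A$ is negligible and the columns of $A$ indexed by $S$ are nearly orthonormal. This is true of \emph{all} small sets simultaneously, so the dependence of $S$ on $A$ does not matter. The block of $L_A$ outside $S$ has norm $O(\log\log n)$, and we bound it above and below by multiples of the identity. The resulting matrices split into $2\times2$ and $1\times1$ blocks.
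\end{enumerate}

Several ideas in Step 2 come from elsewhere. The uniform statement about small sets is a version of the restricted isometry property of Cand\`es and Tao \cite{CT}, and we prove it by the usual union bound \cite{BDDW}. Attaching an extreme eigenvalue to an exceptional vertex and its neighborhood is standard for sparse random graphs \cite{KS,ADK}. The value $d+1/d$ is the familiar location of an outlier of a rank-one deformation of a Wigner matrix \cite{FP}. For a Wigner matrix plus an independent bounded diagonal matrix, Lee and Schnelli \cite{LS} related the extreme eigenvalues to the order statistics of the diagonal by resolvent methods.

Sections \ref{sec:notation} and \ref{sec:tools} contain notation and the quoted results. Step 1 is Section \ref{sec:diagonal}, and Step 2 is Section \ref{sec:proof}, which completes the proof of Theorem \ref{thm:main}. Section \ref{sec:four} is needed only for Theorem \ref{thm:four}.

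\section{Notation}\label{sec:notation}

We write $A=A_n$ and $L=L_A$. The diagonal of $A$ cancels in $L$, so we set it to zero. The row sums of $A$ are $d_1,\dots,d_n$, and $d_{(1)}\ge\dots\ge d_{(n)}$ is their decreasing rearrangement. We put $u_n(x)=b_n'+x/a_n$ and $[n]=\{1,\dots,n\}$, and $\Phi$ is the standard normal distribution function.

For a matrix $M$, we denote by $\|M\|$ its operator norm and by $M_{TS}$ the submatrix with rows in $T$ and columns in $S$. For symmetric matrices, $\lambda_j(M)$ is the $j$-th largest eigenvalue, and $M\preceq M'$ means that $M'-M$ is positive semidefinite.

Limits are taken as $n\to\infty$, and \emph{with high probability} means with probability $1-o(1)$. The letter $C$ denotes absolute constants. Implied constants may depend on $\xi$ and on fixed parameters such as $k$.

\section{Tools}\label{sec:tools}

We use two forms of Weyl's inequalities. If $M\preceq M'$, then $\lambda_j(M)\le\lambda_j(M')$ for all $j$. Adding a matrix $E$ moves each eigenvalue (in the symmetric case) and each singular value by at most $\|E\|$.

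The next lemma is \cite[Corollary 4.4.8 and Theorem 4.6.1]{Ver}. The rows in part (ii) are sub-Gaussian vectors by \cite[Lemma 3.4.2]{Ver}.

\begin{lemma}\label{lem:sv}
Let $\xi$ have mean zero and unit variance, and let $\|\xi\|_{\psi_2}\le K$ with $K\ge1$. Let $t>0$ and $m\ge q\ge 1$.
\begin{enumerate}
\item[(i)] A symmetric $q\times q$ matrix with zero diagonal and independent copies of $\xi$ above the diagonal has norm at most $CK(\sqrt q+t)$ with probability at least $1-4e^{-t^2}$.
\item[(ii)] An $m\times q$ matrix of independent copies of $\xi$ has all its singular values within $CK^2(\sqrt q+t)$ of $\sqrt m$ with probability at least $1-2e^{-t^2}$.
\end{enumerate}
\end{lemma}

We also need a special case of Cram\'er's theorem \cite[Chapter VIII, Theorem 1]{Pet}.

\begin{lemma}\label{lem:cramer}
Let $\xi_1,\xi_2,\dots$ be independent copies of a sub-Gaussian variable with mean zero and unit variance. As $m\to\infty$, uniformly for $0\le t\le\sqrt{2\log m}$,
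\[
\P(\xi_1+\dots+\xi_m>t\sqrt m)=(1+o(1))(1-\Phi(t)).
\]
\end{lemma}

If $t=u_n(x)+o(1/a_n)$, then $t^2/2=\log n-\frac12\log(4\pi\log n)+x+o(1)$, and so
\begin{equation}\label{eq:mills}
1-\Phi(t)\sim\frac{e^{-t^2/2}}{t\sqrt{2\pi}}\sim\frac{e^{-x}}n.
\end{equation}

\begin{corollary}\label{cor:tail}
Fix $r\ge1$ and $x\in\R$, and let $Y$ be a sum of $n-r$ independent copies of $\xi/\sqrt n$. Then
\begin{enumerate}
\item[(a)] $n\,\P(Y>u_n(x)+\delta_n)\to e^{-x}$ whenever $\delta_n=o(1/a_n)$;
\item[(b)] $\P(|Y|>t)=O(e^{-t^2/2})$ uniformly for $0\le t\le a_n-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $m=n-r$ in Lemma \ref{lem:cramer}. In (a), the relevant threshold is $\sqrt{n/m}\,(u_n(x)+\delta_n)=u_n(x)+o(1/a_n)$. It is less than $\sqrt{2\log m}$ for large $n$, so \eqref{eq:mills} gives the claim. For (b), apply the lemma to $\xi$ and to $-\xi$.
\end{proof}

\section{Largest entries of $D$}\label{sec:diagonal}

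\begin{proposition}\label{prop:diag}
For fixed $k$, both $\big(a_n(d_{(j)}-b_n')\big)_{j\le k}$ and $\big(a_n(Z_{(j)}-b_n')\big)_{j\le k}$ converge in distribution to $(\zeta_j)_{j\le k}$.
\end{proposition}

\begin{proof}
Fix $r\ge1$ and $x_1,\dots,x_r\in\R$, and let $\mathcal G$ be the event that $d_i>u_n(x_i)$ for all $i\le r$. We first show that
\begin{equation}\label{eq:joint}
n^r\,\P(\mathcal G)\to e^{-x_1-\dots-x_r}.
\end{equation}
For $i\le r$, put $Y_i=\sum_{j>r}a_{ij}$. Let $\mathcal B$ be the event that $|a_{ij}|>n^{-1/4}$ for some $i,j\le r$. Then $Y_1,\dots,Y_r$ and $\mathcal B$ are independent, and outside $\mathcal B$ we have $|d_i-Y_i|\le\delta_n:=rn^{-1/4}$. Therefore
\begin{equation}\label{eq:squeeze}
\begin{aligned}
\P(\mathcal B^c)\prod_{i=1}^r\P(Y_i>u_n(x_i)+\delta_n)&\le\P(\mathcal G)\\
&\le\prod_{i=1}^r\P(Y_i>u_n(x_i)-\delta_n)+\P(\mathcal G\cap\mathcal B).
\end{aligned}
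\end{equation}
Since $\P(\mathcal B)\le r^2\,\P(|\xi|>n^{1/4})=o(n^{-r})$, Corollary \ref{cor:tail}(a) gives \eqref{eq:joint}.

Now let $N_n(z)=\#\{i:d_i>u_n(z)\}$ and $N(z)=\#\{j:\zeta_j>z\}$. Given $z_1,\dots,z_q\in\R$, not necessarily distinct, expand $\prod_lN_n(z_l)$ as a sum over $q$-tuples of rows, and group the tuples according to which of their entries coincide. The $d_i$ are exchangeable, so \eqref{eq:joint} yields
\[
\E\prod_{l=1}^qN_n(z_l)\to\sum_\pi\prod_{B\in\pi}\exp\Big(-\max_{l\in B}z_l\Big)=\E\prod_{l=1}^qN(z_l).
\]
Here $\pi$ ranges over the partitions of $[q]$, and the equality is the moment formula for a Poisson process. A random vector with Poisson marginals is determined by its mixed moments. Hence $(N_n(x_j))_{j\le k}$ converges in distribution to $(N(x_j))_{j\le k}$ for all $x_1,\dots,x_k$. This proves the claim for the row sums, because $a_n(d_{(j)}-b_n')\le x_j$ exactly when $N_n(x_j)<j$, and $\zeta_j\le x_j$ exactly when $N(x_j)<j$.

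For independent Gaussian variables, \eqref{eq:joint} is immediate from \eqref{eq:mills}, and the rest of the argument is the same.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $S\subset[n]$ satisfy $1\le|S|\le n/2$, and let $T=[n]\setminus S$. We call $S$ \emph{$\eps$-good} for $A$ if $\|A_{SS}\|\le\eps$ and all singular values of $A_{TS}$ lie in $[1-\eps,1+\eps]$. The main point of the proof is the following deterministic lemma, in which $D$ need not be related to $A$.

\begin{lemma}\label{lem:blocks}
Let $A$ be real symmetric, and let $D=\operatorname{diag}(d_1,\dots,d_n)$ be real. Suppose that $S$ is $\eps$-good for $A$ and that $\|A\|+\max_{i\notin S}|d_i|\le y$. Then, for every $j$ with $d_{(j)}>y$,
\[
\frac1{d_{(j)}+y+1}-2\eps\le\lambda_j(D-A)-d_{(j)}\le\frac1{d_{(j)}-y}+2\eps.
\]
\end{lemma}

\begin{proof}
Replace each singular value of $-A_{TS}$ by $1$. This gives a matrix $V$ with $V^\tp V=I$ and $\|V+A_{TS}\|\le\eps$. In block form with respect to $(S,T)$, define
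\[
M=\begin{pmatrix}D_{SS}&V^\tp\\V&(D-A)_{TT}\end{pmatrix},\qquad
M_t=\begin{pmatrix}D_{SS}&V^\tp\\V&tI\end{pmatrix}\quad(t\in\R).
\]
Then $\|D-A-M\|\le2\eps$ and $M_{-y}\preceq M\preceq M_y$. By Weyl's inequalities,
\begin{equation}\label{eq:sandwich}
\lambda_j(M_{-y})-2\eps\le\lambda_j(D-A)\le\lambda_j(M_y)+2\eps.
\end{equation}

Let $e_i$, $i\in S$, be the standard basis of $\R^S$. The vectors $(e_i,0)$ and $(0,Ve_i)$, $i\in S$, form an orthonormal family. For each $i$, these two vectors span a plane on which $M_t$ acts by
\[
\begin{pmatrix}d_i&1\\1&t\end{pmatrix},
\]
and $M_t$ acts as $tI$ on the orthogonal complement of all these planes. The displayed block has one eigenvalue less than $t$ and one greater than $t$, and the greater one increases with $d_i$.

Let $t=\pm y$ and $d=d_{(j)}$. Since $d>y$, the $j$ largest of the $d_i$ have their indices in $S$. So $\lambda=\lambda_j(M_t)$ is the larger root of
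\[
(\lambda-d)(\lambda-t)=1.
\]
As $d>t$, this root satisfies $d<\lambda\le d+1$. Hence $\lambda-d=1/(\lambda-t)$ lies between $1/(d-t+1)$ and $1/(d-t)$. Substituting into \eqref{eq:sandwich} proves the lemma.
\end{proof}

Next we check that all small sets are good for a Wigner matrix.

\begin{lemma}\label{lem:rip}
Let $n\ge3$, and let $1\le s\le n/2$ be an integer. Let $A$ be an $n\times n$ Wigner matrix with zero diagonal whose atom variable satisfies $\|\xi\|_{\psi_2}\le K$, where $K\ge1$. With probability at least $1-6n^{-s}$, every nonempty set of size at most $s$ is $\eps$-good for $A$, where $\eps=CK^2\sqrt{(s\log n)/n}$.
\end{lemma}

\begin{proof}
Fix such a set $S$. Apply Lemma \ref{lem:sv} to $\sqrt n\,A_{SS}$ and $\sqrt n\,A_{TS}$ with $t=\sqrt{2s\log n}$, and note that $0\le1-\sqrt{|T|/n}\le s/n$. It follows that $S$ is $\eps$-good with probability at least $1-6n^{-2s}$. There are at most $n^s$ choices for $S$.
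\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\tau=\log\log n$ and $S=\{i:|d_i|>\tau\}$. We claim that, with high probability,
\begin{enumerate}
\item[(1)] $|d_{(j)}-a_n|\le1$ for all $j\le k$;
\item[(2)] $\|A\|=O(1)$;
\item[(3)] $S$ is $O(1/\log n)$-good for $A$.
\end{enumerate}
Property (1) follows from Proposition \ref{prop:diag}, and it implies that $S$ is nonempty. Property (2) is Lemma \ref{lem:sv}(i) with $q=n$ and $t=\sqrt n$. By Corollary \ref{cor:tail}(b), $\E|S|=O(ne^{-\tau^2/2})$. So Markov's inequality shows that, for every fixed $p$,
\begin{equation}\label{eq:small}
|S|\le n/\log^pn\quad\text{with high probability}.
\end{equation}
Property (3) now follows from Lemma \ref{lem:rip} with $s=\lfloor n/\log^3n\rfloor$.

When (1)--(3) hold, Lemma \ref{lem:blocks} applies with $y=\tau+O(1)$ and $\eps=O(1/\log n)$. It gives
\begin{equation}\label{eq:shift}
\lambda_j(L)=d_{(j)}+\frac1{a_n}+O\Big(\frac{\log\log n}{\log n}\Big)\qquad\text{for all }j\le k.
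\end{equation}
The error term is $o(1/a_n)$, and $b_n=b_n'+1/a_n$. Thus $a_n(\lambda_j(L)-b_n)-a_n(d_{(j)}-b_n')$ tends to zero in probability. Since the $\zeta_j$ have no atoms, the theorem follows from Proposition \ref{prop:diag}.
\end{proof}

\section{Proof of Theorem \ref{thm:four}}\label{sec:four}

From now on we assume only that $\E\xi^4<\infty$. We use three more classical results.
\begin{itemize}
\item Lemma \ref{lem:cramer} holds as stated for variables with a finite fourth moment (Michel \cite{Mic}). Consequently, so do Corollary \ref{cor:tail} and \eqref{eq:small}.
\item $\|A\|\to2$ in probability (Bai and Yin \cite{BY}). This gives property (2).
\item If $X_l$ are independent, centered, symmetric $n\times n$ matrices with $\|X_l\|\le b$ and $\|\sum_l\E X_l^2\|\le v$, then for $t>0$,
\[
\P\Big(\Big\|\sum_lX_l\Big\|\ge t\Big)\le2n\exp\Big(-\frac{t^2/2}{v+bt/3}\Big).
\]
This is the matrix Bernstein inequality \cite[Theorem 5.4.1]{Ver}.
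\end{itemize}
It remains to prove Proposition \ref{prop:diag} and property (3); the derivation of \eqref{eq:shift} and of the three theorems is then unchanged. Since $\P(|\xi|>\sqrt n)=o(n^{-2})$, we have $\max_{i,j}|a_{ij}|\le1$ with high probability.

\subsection{The row sums}
For Proposition \ref{prop:diag}, we may therefore replace each $a_{ij}$ by $a_{ij}\ind{|a_{ij}|\le1}$. The row sums remain exchangeable, and \eqref{eq:squeeze} remains true. Each $Y_i$ is altered with probability $o(1/n)$. So it still satisfies Corollary \ref{cor:tail}(a), and part (b) gives $\P(Y_i>a_n-r-1)\le n^{-1+o(1)}$. Also, $\P(\mathcal B)=O(1/n)$. After the truncation we always have $|d_i-Y_i|\le r$. For large $n$, independence then gives
\[
\P(\mathcal G\cap\mathcal B)\le\P(\mathcal B)\,\P(Y_1>a_n-r-1)^r=o(n^{-r}).
\]
Thus \eqref{eq:joint} holds for the truncated entries, and Proposition \ref{prop:diag} follows as before.

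\subsection{The set $S$ is good}
We return to the original entries. Put $\ell=\log n$ and $\theta=\sqrt n/\ell^2$, and write
\[
A=A'+A''+R+H.
\]
Here $A'$ and $A''$ are obtained by centering the entries $a_{ij}\ind{\sqrt n|a_{ij}|\le\ell^2}$ and $a_{ij}\ind{\ell^2<\sqrt n|a_{ij}|\le\theta}$, respectively, and $R$ has entries $a_{ij}\ind{\sqrt n|a_{ij}|>\theta}$. The remaining matrix is $H=-\E R$. Its norm is at most $\sqrt n\,\theta^{-3}\E\xi^4=o(1/\ell)$.

Let $\sigma^2=1-O(\ell^{-4})$ be the variance of $\xi\ind{|\xi|\le\ell^2}$. Then $A'/\sigma$ is a Wigner matrix whose atom variable is bounded by $O(\ell^2)$. Apply Lemma \ref{lem:rip} with $K=O(\ell^2)$ and $s=\lfloor n/\ell^{12}\rfloor$, together with \eqref{eq:small}. With high probability, $S$ is $O(1/\ell)$-good for $A'/\sigma$, and hence for $A'$.

The matrix $A''$ is a sum of independent terms, one for each pair $i<j$. The matrix Bernstein inequality with $b=2\ell^{-2}$, $v=\ell^{-4}\E\xi^4$, and $t=2/\ell$ gives $\P(\|A''\|\ge2/\ell)\le n^{-1/2+o(1)}$. By Weyl's inequalities, $S$ is therefore $O(1/\ell)$-good for $A-R$ with high probability.

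Finally, suppose that $\max_{i,j}|a_{ij}|\le1$ and that $R_{ij}\ne0$ for some $i\in S$ and $j\in[n]$. Then $\sqrt n|a_{ij}|>\theta$ and $|d_i-a_{ij}|>\tau-1$. For fixed $i\neq j$, these two events are independent. By Corollary \ref{cor:tail}(b), the probability that they both occur for some pair is at most
\[
n^2\,\P(|\xi|>\theta)\cdot O\big(e^{-(\tau-1)^2/2}\big)=O\big(\ell^8e^{-(\tau-1)^2/2}\big)=o(1).
\]
So, with high probability, $A$ and $A-R$ have the same rows and columns indexed by $S$. This proves property (3), and with it Theorem \ref{thm:four}. \qed

\end{document}
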